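\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Mb}{\overline{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{The F-conjecture on blown-up planes in $\overline{M}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projecting $n$ points of the plane from a variable center gives a surface in
$\Mb_{0,n}$. A.-M.~Castravet and J.~Tevelev used these surfaces to construct
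candidates for counterexamples to the F-conjecture. We show that every curve on
every such surface is numerically an effective sum of F-curves, in any
characteristic. We prove the same for all surfaces parametrized by the
complement of a line arrangement defined over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Mb_{0,n}$ of stable $n$-marked rational curves is stratified
by the dual trees of these curves. The closed strata of dimension one are called
F-curves, and a divisor is called F-nef if it has non-negative degree on all of
them (see section 2). The F-conjecture (see \cite{GKM}) predicts that F-nef
divisors are nef. Equivalently, every curve should be numerically equivalent to
a non-negative combination of F-curves. This holds for $n\leq 8$ (\cite{KM},
\cite{FM}). V.~Alexeev has recently disproved it for large $n$, with $n=17$ in
characteristic $7$ and an extremely large $n$ in characteristic $0$ (\cite{A1},
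\cite{A2}). It remains to understand which curves satisfy it.

An earlier source of candidates for counterexamples is due to A.-M.~Castravet
and J.~Tevelev (see \cite{CT}). A configuration of $n$ points in $\PP^2$ defines
a morphism from the blow-up of these points to $\Mb_{0,n}$. The cone of curves
of such a blow-up is unknown in general, and for special configurations the
image contains rigid curves meeting the interior of $\Mb_{0,n}$. Castravet and
Tevelev decomposed their examples into F-curves one at a time, by finding a
prime modulo which the curve breaks. To our knowledge, it has remained open
whether their surfaces can carry a counterexample.

We prove that they cannot, for any $n$, any configuration and any field (theorem
\ref{thm-A}). We then consider arbitrary morphisms from the complement of a line
arrangement to $M_{0,n}$. Here our result is partial: we obtain the same
conclusion under an arithmetic hypothesis, which holds for all arrangements
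defined over $\QQ$ (theorem \ref{thm-B}). We do not determine the least $n$ for
which the F-conjecture fails.

Section 2 collects the facts about $\Mb_{0,n}$ that we need. In section 3 we
compute the pull-back of a divisor to a blown-up plane and bound its
multiplicities. In section 4 we apply the idea of reduction modulo a prime from
\cite{CT} to all curves on a surface at once, using the primes $2$ and $3$. Two
combinatorial lemmas are proved in the appendix.

\section{Preliminaries}

Throughout, $n\geq 4$, $[n]=\{1,\ldots,n\}$, and the ground field is
algebraically closed unless we say otherwise. Divisors have rational
coefficients.

The space $\Mb_{0,n}$ is smooth and projective over $\ZZ$, and its interior
$M_{0,n}$ is affine. For four distinct marks, the cross-ratio
$$\lambda_{ijkl}=\frac{(z_i-z_k)(z_j-z_l)}{(z_i-z_l)(z_j-z_k)}$$
is a morphism $\Mb_{0,n}\to\PP^1$. The product of all cross-ratios is a closed
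embedding, and $M_{0,n}$ is the locus where none of them equals $0$, $1$ or
$\infty$ (see \cite{GHP}).

The boundary divisors $\delta_I=\delta_{[n]\setminus I}$, where
$2\leq |I|\leq n-2$, generate the Picard group (see \cite{K}). As in \cite{FM}
and \cite{A2}, we record the coefficients of a divisor in a set function.

\begin{notation}\label{not-h}
Let $h$ be a $\QQ$-valued function on the subsets of $[n]$ with
$h(I)=h([n]\setminus I)$ for all $I$, and $h(I)=0$ for $|I|\leq 1$. We put
$D_h=\sum h(I)\,\delta_I$, where each boundary divisor occurs once. For
$i\notin A$ we write
$$\Delta_i(A)=h(A\cup\{i\})-h(A).$$
\end{notation}

An F-curve determines a partition of $[n]$ into four non-empty sets. If $A,B,C$
are three of them, the degree of $D_h$ on the F-curve is
\begin{equation}\label{eq-F}
h(A\cup B)+h(A\cup C)+h(B\cup C)-h(A)-h(B)-h(C)-h(A\cup B\cup C)
\end{equation}
(see \cite{KM}, or lemma 2.1 of \cite{A2}). In particular, whether $D_h$ is
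F-nef does not depend on the field.

\begin{definition}
A morphism $\varphi$ from a smooth projective curve $C$ to $\Mb_{0,n}$ is
\emph{F-effective} if $\deg\varphi^*D\geq 0$ for every F-nef divisor $D$.
\end{definition}

By duality for polyhedral cones, this means that $\varphi_*[C]$ is numerically
equivalent to a non-negative combination of F-curves.

\begin{remark}\label{rem-strata}
The closed stratum with dual tree $T$ is a product of spaces $\Mb_{0,m}$, one
for each vertex $v$ of $T$, with $m$ the valence of $v$. The projection to this
factor forgets all marks except one from each branch at $v$. If a map $\varphi$
takes values in the stratum, we call its compositions $\varphi_v$ with these
projections its \emph{factors}. An F-nef divisor restricts to a sum of
pull-backs of F-nef divisors on the spaces $\Mb_{0,m}$. Hence $\varphi$ is
F-effective if all its factors are.
\end{remark}

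\section{Pulling back F-nef divisors to blown-up planes}

Let $P_1,\ldots,P_n$ be distinct points of $\PP^2$, not all on one line. Let $S$
be the blow-up of these points, with exceptional curves $E_i$, and let $H$ be
the class of a line. Projection of the $P_i$ from a variable point $x\in\PP^2$
defines a rational map $f$ from $S$ to $\Mb_{0,n}$.

This map is a morphism, as observed in \cite{CT}. Indeed, the cross-ratio of
four of the projected points is given by the pencil of conics through the four
points if no three of them are collinear. It is given by the pencil of lines
through the fourth point if exactly three are collinear, and it is constant if
all four are. In each case it is regular on $S$.

\begin{theorem}\label{thm-A}
If $D$ is an F-nef divisor on $\Mb_{0,n}$, then $f^*D$ is nef. Hence every curve
in $f(S)$ is numerically equivalent to a non-negative combination of F-curves.
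\end{theorem}

Let $\mathcal L$ be the set of lines containing at least two of the $P_i$. We
identify $L\in\mathcal L$ with the set of all $i$ such that $P_i\in L$, so every
pair in $[n]$ lies in exactly one member of $\mathcal L$. The strict transform
$\widetilde L$ has class $H-\sum_{i\in L}E_i$.

\begin{proposition}\label{prop-pullback}
The divisor $f^*D_h$ has class $\alpha H-\sum_i\beta_iE_i$, where
$$\alpha=\sum_{L\in\mathcal L}h(L)\qquad\text{and}\qquad
\beta_i=\sum_{L\ni i}\Delta_i(L\setminus\{i\}).$$
\end{proposition}

\begin{proof}
The lines through $x$ form a $\PP^1$-bundle over $S$, namely the bundle of
one-dimensional subspaces of $Q=\mathcal O_S^3/\mathcal O_S(-H)$. The point
$P_i$ gives a section of $Q$ which vanishes exactly along $E_i$, to first order.
It therefore gives a subbundle $\mathcal O_S(E_i)\subset Q$, and this is the
$i$-th marked section. The sections $j$ and $k$ meet along the zeros of the
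determinant $\mathcal O_S(E_j+E_k)\to\det Q=\mathcal O_S(H)$. If $L$ is the line
through $P_j$ and $P_k$, this is the reduced divisor
$$\widetilde L+\sum_{i\in L\setminus\{j,k\}}E_i.$$

Thus the sections are disjoint away from the curves $\widetilde L$ and $E_i$.
Over a general point of $\widetilde L$, exactly the sections in $L$ come
together. Over a general point of $E_i$, the sections other than $i$ come
together in the groups $L\setminus\{i\}$, for the lines $L\ni i$.

Within a group $I$ with $|I|\geq 2$, any two sections meet to order exactly one.
One blow-up separates them and creates a node with local equation $uv=t$, where
$t$ is a local equation of the curve in $S$. So $f^*\delta_I$ contains this
curve with multiplicity one. The resulting family is stable except over
$\widetilde L$ with $|L|=n-1$. In that case stabilization removes the node, and
$h(L)=0$. It follows that
$$f^*D_h=\sum_{L}h(L)\,\widetilde L+
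\sum_i\Big(\sum_{L\ni i}h(L\setminus\{i\})\Big)E_i .$$
Substituting the class of $\widetilde L$ gives the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-A}]
Write $D=D_h$. We apply the three parts of lemma \ref{applem1} to $\mathcal L$.
Part (a) says that
\begin{equation}\label{eq-1}
f^*D\cdot E_i=\beta_i\geq 0 .
\end{equation}
Part (b) for $X=[n]\setminus\{i\}$ gives
\begin{equation}\label{eq-2}
\alpha-\beta_i=\sum_L h(L\setminus\{i\})\geq h([n]\setminus\{i\})=0 .
\end{equation}
Summing part (c) for $X=L$ over all lines gives
\begin{equation}\label{eq-3}
\sum_i\beta_i=\sum_L\sum_{i\in L}\Delta_i(L\setminus\{i\})\leq 2\alpha .
\end{equation}

Now fix $L\in\mathcal L$. Every other line $L'$ contains at most one element of
$L$, so
$$\sum_{i\in L}\beta_i=\sum_{i\in L}\Delta_i(L\setminus\{i\})
+\sum_{L'\neq L}\big(h(L')-h(L'\setminus L)\big).$$
Using part (b) for $X=[n]\setminus L$ and part (c) for $X=L$, we get
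\begin{align*}
f^*D\cdot\widetilde L=\alpha-\sum_{i\in L}\beta_i
&=\sum_{L'\neq L}h(L'\setminus L)+h(L)-\sum_{i\in L}\Delta_i(L\setminus\{i\})\\
&\geq h([n]\setminus L)+h(L)-2h(L)=0 .
\end{align*}

It remains to consider irreducible curves other than the $E_i$ and the
$\widetilde L$. The vertices of the polytope
$\{b\in[0,1]^n:\sum b_i\leq 2\}$ are the $0/1$-vectors with at most two entries
equal to $1$. By (\ref{eq-1}), (\ref{eq-2}) and (\ref{eq-3}), the class of
$f^*D$ is therefore a non-negative combination of the classes $H$, $H-E_i$ and
$H-E_i-E_j$ with $i\neq j$. Each of these is represented by an effective divisor
supported on the curves $\widetilde L$ and $E_i$. Hence $f^*D$ is non-negative
on all other irreducible curves.
\end{proof}

\begin{remark}
The analogue of theorem \ref{thm-A} for projections of points in $\PP^r$ from a
variable subspace of codimension two is false in general. The counterexample in
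characteristic $7$ of \cite{A2} consists of $16$ cubic polynomials and the mark
$\infty$, so it arises in this way with $r=4$.
\end{remark}

\begin{example}[Conics]
Let $C\subset S$ be the strict transform of a smooth conic containing exactly
the points $P_i$ with $i\in J$. Then
$$f^*D_h\cdot C=\sum_{L}\Big(2h(L)-\sum_{i\in L}\Delta_i(L\setminus\{i\})\Big)
+\sum_{i\notin J}\beta_i .$$
The proof of lemma \ref{applem1} writes each term on the right as a sum of
expressions (\ref{eq-F}). This decomposes $f_*[C]$ into F-curves with integer
coefficients. In particular, it applies to the rigid curve on $\Mb_{0,12}$ which
is obtained in \cite{CT} from the dual Hesse configuration.
\end{example}

\section{Reducing line arrangements modulo $2$ and $3$}

The surfaces of section 3 are parametrized by complements of line arrangements.
We now allow arbitrary parametrizations of this kind, and single out the
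following ones.

\begin{definition}\label{def-linear}
A rational map from $\PP^r$ to $M_{0,n}$ is \emph{linear} if there are non-zero
linear forms $p_{ij}=-p_{ji}$, for $i\neq j$, such that for all distinct
$i,j,k,l$
\begin{equation}\label{eq-pl}
p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}=0\qquad\text{and}\qquad
\lambda_{ijkl}=\frac{p_{ik}p_{jl}}{p_{il}p_{jk}} .
\end{equation}
In an affine chart, the $p_{ij}$ are polynomials of degree at most one.
\end{definition}

The map of section 3 is linear, with $p_{ij}(x)=\det(P_i,P_j,x)$.

\begin{theorem}\label{thm-B}
Let $U\subset\PP^2$ be the complement of finitely many lines, and let
$f:U\to M_{0,n}$ be a morphism. Assume that the lines are defined over a
subfield which embeds into a non-archimedean local field with residue field
$\FF_q$. If $q=2$, or if $q=3$ and $f$ is linear, then every F-nef divisor is
nef on the closure of $f(U)$ in $\Mb_{0,n}$.
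\end{theorem}

Neither $f$ nor the curves in its image have to be defined over the subfield.
We prepare the proof with three lemmas and the case of a finite field.

\begin{lemma}\label{lem-lead}
Let $w$ be a discrete valuation of a field, with uniformizer $\pi$. Consider a
point of $M_{0,n}$ given by non-zero elements $p_{ij}$ of this field as in
(\ref{eq-pl}), and its specialization in $\Mb_{0,n}$. Then each factor of the
specialization, with respect to its dual tree, is given as in (\ref{eq-pl}) by
the residues of the elements $p_{ij}/\pi^{w(p_{ij})}$.
\end{lemma}

\begin{proof}
Let $i,j,k,l$ lie in four different branches at a vertex of the tree. Then
$\lambda_{ijkl}$ and $\lambda_{ijkl}-1=p_{ij}p_{kl}/(p_{il}p_{jk})$ are units.
So the three products in (\ref{eq-pl}) have the same valuation, and both
equations pass to the residues.
\end{proof}

\begin{lemma}\label{lem-ext}
Let $U$ be the complement of a line arrangement and $f:U\to M_{0,n}$ a morphism.
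Let $X$ be the blow-up of all intersection points of the lines. Then $f$ extends
to a morphism $X\to\Mb_{0,n}$.

Let $B\cong\PP^1$ be a component of $X\setminus U$, and take the factors of
$f|_B$ with respect to the smallest closed stratum containing $f(B)$. They map a
point of $B$ to the boundary only if it lies on another component of
$X\setminus U$. If $f$ is linear, they are linear.
\end{lemma}

\begin{proof}
Let $\lambda$ be a non-constant cross-ratio of $f$. The divisors $\lambda=0$,
$\lambda=1$ and $\lambda=\infty$ are supported on $X\setminus U$, and no two of
them share a component. A point of indeterminacy of $\lambda$ would lie on all
three. But no point lies on three components of $X\setminus U$. So all
cross-ratios are regular on $X$, and $f$ extends.

If $\lambda$ restricts to a cross-ratio of a factor of $f|_B$, then $B$ belongs
to none of the three divisors. This proves the second claim.

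For the last claim, apply lemma \ref{lem-lead} to the order of vanishing along
$B$. Choose affine coordinates $x,y$ such that $B$ comes from the line $x=0$ or
lies over the origin. Then $x$ is a uniformizer, and $t=y$, respectively
$t=y/x$, is a coordinate on $B$. In both cases the residue attached to
$a+bx+cy$ is a polynomial of degree at most one in $t$.
\end{proof}

\begin{lemma}\label{lem-curves}
A morphism $\varphi:\PP^1\to\Mb_{0,m}$ meeting the interior is F-effective in
each of the following cases:
\begin{itemize}
\item[(a)] $\varphi$ is linear;
\item[(b)] the characteristic is $2$, and at most three points map to the
boundary.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is not constant.

(a) The $p_{ij}$ parametrize a line in the Grassmannian of two-dimensional
subspaces of an $m$-dimensional space. Such a line is a pencil, so
$$p_{ij}=a_i(b_j+c_jt)-a_j(b_i+c_it)=\det(P_i,P_j,x(t))$$
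with $P_i=(a_i,b_i,c_i)$ and $x(t)=(0,-t,1)$. The $P_i$ are distinct points of
$\PP^2$ since $p_{ij}\neq0$, and they are not collinear since $\varphi$ is not
constant. Now apply theorem \ref{thm-A}.

(b) As $M_{0,m}$ is affine, $\varphi$ meets some $\delta_I$, where we may take
$|I|\geq m/2$. Choose the coordinate $t$ such that $\varphi(1)\in\delta_I$ and
all points other than $0,1,\infty$ map to the interior. Place two marks outside
$I$ at $0$ and $\infty$, and one mark of $I$ at $1$. For $i\in I$, the position
$z_i(t)$ has no zeros or poles except at $t=0,\infty$, and $z_i(1)=1$. Hence
$z_i=t^{e_i}$ with distinct integers $e_i$.

For $i\neq j$ in $I$, the only root of $t^{|e_i-e_j|}-1$ is $1$, so $|e_i-e_j|$
is a power of $2$. A sum of two powers of $2$ is a power of $2$ only if they are
equal. Thus any three of the $e_i$ form an arithmetic progression. This forces
$|I|\leq3$, and so $m\leq 6$. For $m\leq 6$, every F-nef divisor is equivalent
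to a non-negative combination of boundary divisors (see \cite{FG}; this
statement does not depend on the characteristic). Since $\varphi$ meets the
interior, it is F-effective.
\end{proof}

\begin{proposition}\label{prop-finite}
Let $\Omega$ be the complement of all $\FF_q$-lines in $\PP^2$ over
$\overline{\FF}_q$, and let $X_q$ be the blow-up of all $\FF_q$-points. Let
$g:X_q\to\Mb_{0,m}$ be the extension of a morphism $\Omega\to M_{0,m}$. If
$q=2$, or if $q=3$ and $g$ is linear, then $g^*D$ is nef for every F-nef divisor
$D$.
\end{proposition}

\begin{proof}
Every component $B$ of $X_q\setminus\Omega$ meets the other components in $q+1$
points. By lemma \ref{lem-ext}, lemma \ref{lem-curves} and remark
\ref{rem-strata}, we have $g^*D\cdot B\geq0$. If $g^*D$ has class
$aH-\sum_p\mu_pE_p$, this says that $\mu_p\geq0$ for all points $p$, and that
$\sum_{p\in L}\mu_p\leq a$ for all $\FF_q$-lines $L$.

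The class $a'H-\sum_p\mu'_pE_p$ of any other irreducible curve satisfies the
same conditions. Lemma \ref{applem2} and the Cauchy--Schwarz inequality give
$aa'-\sum_p\mu_p\mu_p'\geq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-B}]
Extend $f$ to $X$ as in lemma \ref{lem-ext}. Let $C$ be the normalization of an
irreducible curve in $X$. We have to show that the induced map
$\varphi:C\to\Mb_{0,n}$ is F-effective.

Let $K$ be the local field. All data are defined over a finitely generated
field, and $K$ is uncountable. So the embedding into $K$ of the field generated
by the coefficients of the lines extends to an embedding of this finitely
generated field into $\overline K$. We may therefore assume that the ground
field is $\overline K$ and that the lines are defined over $K$.

Assume first that $C$ maps onto a plane curve which is not a line defined over
$K$. By semistable reduction, there is a finite extension $K'$ of $K$, over which
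all data are defined, with the following property. The map $\varphi$ extends to
a flat projective model of $C$ over the integers of $K'$ whose special fiber is
reduced and nodal, with geometrically irreducible components. The degree of
$\varphi^*D$ is the sum of its degrees on these components. So it suffices to
show that $\varphi$ is F-effective on the normalization $Z$ of each component.

The order of vanishing along $Z$ is a valuation $w$ of $K'(C)$. A uniformizer
$\pi$ of $K'$ is also a uniformizer for $w$, and $w(K^\times)=e\ZZ$ for some
$e\geq1$. Let $V$ be the space of linear forms with coefficients in $K$. After
dividing by a fixed non-zero form, we can view $V$ as a subspace of $K'(C)$.
Every ultrametric norm on a finite-dimensional vector space over a local field
has an orthogonal basis (see \cite{GI}). So $V$ has a basis $x_0,x_1,x_2$ with
\begin{equation}\label{eq-orth}
w\Big(\sum_i a_ix_i\Big)=\min_i\,\big(w(a_i)+w(x_i)\big)
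\qquad\text{for all }a_i\in K.
\end{equation}
We scale the $x_i$ such that $0\leq w(x_i)<e$, and put $y_i=x_i/\pi^{w(x_i)}$.
The residues of the $y_i$ define a rational map $\bar y$ from $Z$ to $\PP^2$.

Let $\tilde w$ be the Gauss valuation for the coordinates $y_0,y_1,y_2$. Its
value on a polynomial is the least valuation of a coefficient. By
(\ref{eq-orth}), we have $\tilde w(\ell)=w(\ell)$ for all non-zero $\ell\in V$.
Let $\bar\ell$ be the linear form in the $y_i$ obtained by reducing
$\ell/\pi^{w(\ell)}$ modulo $\pi$. It has two properties.
\begin{itemize}
\item It does not vanish identically on $Z$, because
$w(\ell/\pi^{w(\ell)})=0$.
\item It is proportional to a form over $\FF_q$. Indeed, all indices attaining
the minimum in (\ref{eq-orth}) have the same value $w(x_i)$. So the ratios of
the non-zero coefficients of $\bar\ell$ are residues of elements $a_i/a_j$ of
$K$.
\end{itemize}
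Let $\Omega'\supset\Omega$ be the complement of the lines $\bar\ell=0$, where
$\ell$ runs through equations of the lines of our arrangement. Then $\bar y$
maps the generic point of $Z$ into $\Omega'$.

Specializing $f$ along $\tilde w$ gives a rational map $g$ from $\PP^2$ over the
residue field to $\Mb_{0,n}$. Every cross-ratio of $f$ is a unit on $U$. It is
therefore of the form $c\prod\ell^{n_\ell}$ with $c\in K'$ and
$\sum n_\ell=0$, and the valuations $w$ and $\tilde w$ agree on it. If their
common value is not zero, the corresponding cross-ratios of $g$ and of
$\varphi|_Z$ are both $0$ or both $\infty$. If it is zero, the cross-ratio of
$g$ is a non-zero constant times $\prod\bar\ell^{\,n_\ell}$, and that of
$\varphi|_Z$ is its pull-back under $\bar y$. Hence $g$ is regular on $\Omega'$
and
$$\varphi|_Z=g\circ\bar y .$$

Let $g_v$ be a factor of $g$ with respect to the smallest closed stratum
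containing its image. All cross-ratios of $g_v$ are units on $\Omega'$. Since
$1-\lambda$ is a cross-ratio whenever $\lambda$ is, $g_v$ maps $\Omega'$ to the
interior. If $f$ is linear, then $g_v$ is linear by lemma \ref{lem-lead}. Now
either $\bar y$ is constant, and then so is $\varphi|_Z$, or $\bar y$ lifts to a
morphism $Z\to X_q$. In the second case, each $g_v\circ\bar y$ is F-effective by
proposition \ref{prop-finite}. By remark \ref{rem-strata}, so is $\varphi|_Z$.

Assume next that $C$ is an exceptional curve or comes from a line defined over
$K$. After adding this line to the arrangement, $C$ is a component of
$X\setminus U$. By lemma \ref{lem-ext}, each factor $\varphi_v$ maps only
$K$-rational points of $C\cong\PP^1$ to the boundary, and it is linear if $f$
is. Compose $\varphi_v$ with a linear projection from $\PP^2$ to $C$ defined
over $K$. The result satisfies the hypotheses of the theorem, for an arrangement
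of concurrent lines. A line which avoids the center of the projection and is not
defined over $K$ maps isomorphically onto $C$. The first case, applied to this
line, shows that $\varphi_v$ is F-effective. Hence so is $\varphi$.
\end{proof}

\begin{corollary}\label{cor-lists}
Let $K_0$ be a number field with a prime ideal of norm $2$ or $3$, contained in
the ground field. Let $z_1,\ldots,z_{n-1}$ be distinct rational functions on a
smooth projective curve $C$ of any genus. If their differences span a
$K_0$-vector space of dimension at most three, then the map
$(z_1,\ldots,z_{n-1},\infty):C\to\Mb_{0,n}$ is F-effective.
\end{corollary}

\begin{proof}
Write $z_i-z_1=\ell_i(u_0,u_1,u_2)$ with rational functions $u_0,u_1,u_2$ and
linear forms $\ell_i$ over $K_0$. The map factors through
$x\mapsto(\ell_1(x),\ldots,\ell_{n-1}(x),\infty)$, which is a morphism to
$M_{0,n}$ on the complement of the lines $\ell_i=\ell_j$. It is linear: take
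$p_{ij}=\ell_i-\ell_j$ for $i,j<n$, and let all $p_{in}$ be equal to one fixed
form. Now apply theorem \ref{thm-B} with the completion of $K_0$ at the given
prime.
\end{proof}

\begin{remark}
Proposition \ref{prop-finite} uses that a divisor on $X_q$ is nef as soon as it
is non-negative on the components of $X_q\setminus\Omega$. This fails for every
$q\geq4$. For five rational points on a smooth conic, the class
$2H-E_1-\ldots-E_5$ is non-negative on these components and has
self-intersection $-1$. We do not know whether the arithmetic hypothesis of
theorem \ref{thm-B} can be dropped in characteristic $0$.
\end{remark}

\begin{example}[Lists of polynomials]
The counterexamples of \cite{A1} are given by long lists of rational functions
of one variable, over a number field all of whose residue fields are very large.
It is noted there that lists of linear polynomials always give F-effective
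curves, which corresponds to lemma \ref{lem-curves}(a). By corollary
\ref{cor-lists}, the same holds for every list of polynomials of degree at most
two over $\QQ$, over $\QQ(\sqrt{-7})$, or over a cyclotomic field
$\QQ(\zeta_m)$ with $m$ a power of $2$ or of $3$.
\end{example}

\appendix

\section{Inequalities needed for theorems \ref{thm-A} and \ref{thm-B}}

\begin{lemma}\label{applem1}
Let $D_h$ be F-nef. Let $\mathcal L$ be a family of subsets of $[n]$ such that
every pair lies in exactly one of them. Then for all $i\in[n]$ and
$X\subset[n]$:
\begin{itemize}
\item[(a)] $\sum_{L\ni i}\Delta_i(L\setminus\{i\})\geq0$;
\item[(b)] $h(X)\leq\sum_{L\in\mathcal L}h(L\cap X)$;
\item[(c)] $\sum_{i\in X}\Delta_i(X\setminus\{i\})\leq2h(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq-sub}
\Delta_i(A\cup B)\leq\Delta_i(A)+\Delta_i(B)
\end{equation}
for disjoint sets $A,B$ not containing $i$. If $A$ or $B$ is empty, equality
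holds because $\Delta_i(\emptyset)=0$. If $A\cup B\cup\{i\}=[n]$, both sides
vanish by the symmetry of $h$. In all other cases, (\ref{eq-sub}) says that
(\ref{eq-F}) is non-negative for $C=\{i\}$.

The sets $L\setminus\{i\}$ with $L\ni i$ partition $[n]\setminus\{i\}$, and
$\Delta_i([n]\setminus\{i\})=0$. So (a) follows from (\ref{eq-sub}).

Let $X_{<i}$ and $X_{>i}$ be the sets of elements of $X$ which are smaller,
respectively larger, than $i$. Adding the elements of $X$ one at a time, in
increasing or in decreasing order, we get
\begin{equation}\label{eq-tel}
h(X)=\sum_{i\in X}\Delta_i(X_{<i})=\sum_{i\in X}\Delta_i(X_{>i}).
\end{equation}
By (\ref{eq-sub}), and by (\ref{eq-tel}) for $X$ and for the sets $L\cap X$,
$$h(X)\leq\sum_{i\in X}\sum_{L\ni i}\Delta_i(L\cap X_{<i})
=\sum_{L}h(L\cap X).$$
This is (b). For (c), sum the inequality
$\Delta_i(X\setminus\{i\})\leq\Delta_i(X_{<i})+\Delta_i(X_{>i})$ over $i\in X$
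and use (\ref{eq-tel}).
\end{proof}

\begin{lemma}\label{applem2}
Let $q\in\{2,3\}$. Let $\mu_p\geq0$ be numbers indexed by the points of
$\PP^2(\FF_q)$ whose sum over every line is at most $a$. Then
$\sum_p\mu_p^2\leq a^2$.
\end{lemma}

\begin{proof}
Let $M=\mu_o$ be the largest of the numbers. On each of the $q+1$ lines through
$o$, choose a point $p_s\neq o$ whose value is largest among the points other
than $o$. These $q$ other points of the line have total value at most $a-M$. Hence
$$\sum_p\mu_p^2\leq M^2+(a-M)\sum_{s=0}^q\mu_{p_s}.$$
It suffices to show that $q$ of the points $p_s$ are collinear. For then the
last sum is at most $a+M$, and the right hand side is at most $a^2$.

For $q=2$ there is nothing to show. Let $q=3$, and suppose that no three of the
$p_s$ are collinear. Then no three of the five points $o,p_0,\ldots,p_3$ are
collinear. Each of them lies on exactly four lines, so every line through one of
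them contains exactly one more. The lines through any sixth point then divide
the five points into pairs, which is impossible.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[A1]{A1} V.~Alexeev, \emph{The F-conjecture is false},
arXiv:2612.44920.

\bibitem[A2]{A2} V.~Alexeev, \emph{Counterexamples to the F-conjecture in
positive characteristic}, arXiv:2612.44928.

\bibitem[CT]{CT} A.-M.~Castravet, J.~Tevelev, \emph{Rigid curves on
$\Mb_{0,n}$ and arithmetic breaks}, in: Compact moduli spaces and vector
bundles, Contemp. Math. \textbf{564} (2012), 19--67.

\bibitem[FG]{FG} G.~Farkas, A.~Gibney, \emph{The Mori cones of moduli spaces of
pointed curves of small genus}, Trans. Amer. Math. Soc. \textbf{355} (2003),
1183--1199.

\bibitem[FM]{FM} M.~Fedorchuk, A.~Mellit, \emph{Symmetric and non-symmetric
F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[GHP]{GHP} L.~Gerritzen, F.~Herrlich, M.~van der Put, \emph{Stable
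$n$-pointed trees of projective lines}, Indag. Math. \textbf{50} (1988),
131--163.

\bibitem[GI]{GI} O.~Goldman, N.~Iwahori, \emph{The space of $\mathfrak p$-adic
norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem[GKM]{GKM} A.~Gibney, S.~Keel, I.~Morrison, \emph{Towards the ample cone
of $\Mb_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[K]{K} S.~Keel, \emph{Intersection theory of moduli space of stable
$N$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992),
545--574.

\bibitem[KM]{KM} S.~Keel, J.~McKernan, \emph{Contractible extremal rays on
$\Mb_{0,n}$}, in: Handbook of moduli II, International Press (2013), 115--130.

\end{thebibliography}

\end{document}
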